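\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand\bR{\mathbb{R}}
\newcommand\bE{\mathbb{E}}
\newcommand\Dom{\operatorname{Dom}}
\newcommand\tH{\widetilde H}

\begin{document}

\title[Fractional Hardy operators on $C^{1,1}$ open sets]{Heat kernel estimates and Sobolev spaces for fractional Hardy operators on $C^{1,1}$ open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the operator
$$
L=-\Delta^{\alpha/2}+V,\qquad V(x)\sim q(x)\,\mathrm{dist}(x,\partial D)^{-\alpha},
$$
with zero exterior condition, where $\alpha\in(0,2)$ and $D$ is a half space or a bounded $C^{1,1}$ open set. The coupling $q$ is H\"older continuous and may be as negative as the critical Hardy constant. We prove two-sided heat kernel estimates with a boundary exponent that varies with $q$. We then show that the $L_p$-domains of the powers of $L$ are the classical Sobolev spaces of functions supported in $\overline D$, up to a sharp order of smoothness. In the half space this settles the case of attractive potentials, which was left open by Frank and Merz and by Bui and Merz.
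\end{abstract}

\maketitle

\section{Introduction}

We consider the Schr\"odinger operator
\begin{equation}\label{op}
Lu=-\Delta^{\alpha/2}u+Vu\quad\text{in }D,\qquad u=0\quad\text{in }D^c .
\end{equation}
Here $\alpha\in(0,2)$, $\Delta^{\alpha/2}=-(-\Delta)^{\alpha/2}$, and $D\subset\bR^d$ is a half space or a bounded $C^{1,1}$ open set. The potential $V$ has the size of $\rho^{-\alpha}$, where $\rho(x):=\mathrm{dist}(x,\partial D)$. Such a potential scales like $\Delta^{\alpha/2}$, and it changes the boundary behavior of solutions.

The model is the Hardy operator $L_\lambda$ on $\bR^d_+=\{x^1>0\}$, defined by the closure of the form
\begin{equation}\label{model}
\frac{c_{d,\alpha}}2\int_{\bR^d_+}\int_{\bR^d_+}\frac{|u(x)-u(y)|^2}{|x-y|^{d+\alpha}}\,dxdy+\lambda\int_{\bR^d_+}\frac{|u|^2}{(x^1)^{\alpha}}\,dx,\qquad u\in C_c^\infty(\bR^d_+),
\end{equation}
where $c_{d,\alpha}$ is the constant in the kernel of $\Delta^{\alpha/2}$. By Bogdan and Dyda \cite{BD}, this form is nonnegative exactly when $\lambda\ge\lambda_*$, and $\lambda_*<0$ unless $\alpha=1$. Frank and Merz \cite{FM} compared the $L_2$-Sobolev norms generated by $L_\lambda$ and $L_0$, and Bui and Merz \cite{BM} did so in $L_p$. Both papers require $\lambda\geq0$. For the attractive couplings $\lambda_*\le\lambda<0$, their results are conditional on the expected estimate
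\begin{equation}\label{conj}
e^{-tL_\lambda}(x,y)\approx\Big(1\wedge\frac{x^1}{t^{1/\alpha}}\Big)^{\sigma}\Big(1\wedge\frac{y^1}{t^{1/\alpha}}\Big)^{\sigma}\frac{t}{(t^{1/\alpha}+|x-y|)^{d+\alpha}},
\end{equation}
where $\sigma=\sigma(\lambda)\in[\frac{\alpha-1}2,\alpha)$ is given in Remark \ref{examples}.

In this article we prove \eqref{conj} in every dimension and for every $\lambda\ge\lambda_*$. We also prove that
\begin{equation}\label{equiv}
\|L_\lambda^{s/\alpha}u\|_{L_p(\bR^d_+)}\approx\|(-\Delta)^{s/2}u\|_{L_p(\bR^d)}
\end{equation}
whenever $-\sigma<1/p<1+\sigma$ and $0<s<\sigma+1/p$. Both statements are special cases of results on $C^{1,1}$ open sets with variable coupling; see Theorems \ref{thmheat} and \ref{thmsob}.

We now review the closest earlier work, beginning with heat kernels. The case $V=0$ is due to Chen, Kim and Song \cite{CKS}; see \cite{BGR} for rougher sets. Cho, Kim, Song and Vondra\v{c}ek \cite{CKSV} treated critical killing on $C^{1,1}$ open sets, which in our notation means a constant coupling $\lambda\ge0$. For $\lambda<0$ mass is created, and the semigroup is no longer that of a killed process. Attractive potentials were treated in \cite{BGJP} for a singularity at one point, and in \cite{FMT} for the Laplacian with a boundary singularity. The half line was studied by Jakubowski and Maciocha (see \cite{JM}), and we claim no novelty for \eqref{conj} when $d=1$. To our knowledge, \eqref{conj} was open for $d\ge2$ and $\lambda<0$.

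Next we turn to Sobolev spaces. For a point singularity, the equivalence of norms was proved in \cite{KMVZZ} for the Laplacian and in \cite{FMS,BDA} for the fractional Laplacian. The half space results \cite{FM,BM} concern orders $s\le\alpha$. For $V=0$, weighted Sobolev estimates of all orders were obtained by Choi, Kim and Ryu \cite{CKR} and extended to general stable operators in \cite{DR}. Recent results for $V=0$ on Lipschitz domains can be found in \cite{CFR,MY}.

Our results go beyond these in the following ways.
\begin{itemize}
\item The heat kernel estimate covers all attractive couplings, including the critical one. For $\alpha<1$ the exponent $\sigma$ can be negative, and then the kernel blows up at the boundary.
\item The coupling may vary along $\partial D$, and it may be critical on any part of $\partial D$.
\item The Sobolev spaces of $L$ are identified with classical ones, on bounded sets as well as on the half space.
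\item The order $s$ may exceed $\alpha$, and the threshold $\sigma+1/p$ is sharp.
\end{itemize}

The method comes from \cite{CKR}. There one first proves an estimate without derivatives, weighted by powers of $\rho$. One then localizes at the scale $\rho$, where the equation is a whole space equation up to a commutator. In \cite{CKR} the first step relies on a known heat kernel estimate. We observe that the same two steps, carried out in $L_1$, \emph{produce} the heat kernel estimate, with no Nash or Sobolev inequality. We then run the scheme a second time, in $L_p$.

Several other ideas are borrowed. Weighted $L_1$ bounds for singular potentials go back to \cite{MS}, and self-improving kernel inequalities are used in \cite{BGJP}. Barriers made of two powers of $\rho$ are standard (cf.\ \cite{CKSV}). The comparison with a tangent half space is as in \cite{RS}, and variable powers of $\rho$ appear in \cite{DRSV}. For $s<\alpha$ we follow \cite{KMVZZ,FMS,FM} in combining a Hardy inequality with an estimate for a difference of fractional powers.

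Section \ref{main} states the results. Section \ref{zero} contains the heat kernel bounds and a Hardy inequality for $L$, and Section \ref{higher} contains the estimates of derivatives. The theorems are proved in Section \ref{proofs}. Three computations are collected in the appendix.

We close with notation. Functions on $D$ are extended by zero, and $t_+^\beta:=t^\beta1_{t>0}$ for every real $\beta$. We write $\|\cdot\|_p$ for the $L_p$ norm, $p':=p/(p-1)$, and $f\approx g$ if $f/g$ lies between two positive constants. The kernel of $e^{t\Delta^{\alpha/2}}$ on $\bR^d$ is $p_t$. It satisfies (see e.g.\ \cite{BJ})
\begin{equation}\label{free}
p_t(x)\approx\frac{t}{(t^{1/\alpha}+|x|)^{d+\alpha}},\qquad |D^jp_t(x)|\le \frac{Cp_t(x)}{(t^{1/\alpha}+|x|)^{j}},\quad j=1,2 .
\end{equation}
We put $w_z(x):=(1+|x-z|^2)^{-(d+\alpha)/2}$, so that $w_z(x)\approx p_1(x-z)$. Finally, $r_0>0$ is a number such that $D$ has interior and exterior tangent balls of radius $r_0$ at each boundary point.

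\section{Main results}\label{main}

\subsection{Heat kernel estimates}

For $\beta\in(-1,\alpha)$, set
$$
\kappa(\beta):=\frac1\pi\Gamma(1+\beta)\Gamma(\alpha-\beta)\sin\big(\pi(\beta-\alpha/2)\big).
$$
It is known (see \cite[Section 5]{BBC} and \cite{BD,FM}) that
\begin{equation}\label{power}
\Delta^{\alpha/2}(x^1)_+^\beta=\kappa(\beta)(x^1)^{\beta-\alpha}\quad\text{in }\bR^d_+,
\end{equation}
and that
$$
\kappa(\beta)-\kappa(0)=c_{1,\alpha}\int_0^1\frac{t^\beta+t^{\alpha-1-\beta}-1-t^{\alpha-1}}{(1-t)^{1+\alpha}}\,dt .
$$
Thus $\kappa''>0$, and $\kappa$ is symmetric about $\sigma_*:=(\alpha-1)/2$. It maps $[\sigma_*,\alpha)$ increasingly onto $[\kappa_*,\infty)$, where $\kappa_*:=-\Gamma(\frac{1+\alpha}2)^2/\pi$.

\begin{assumption}\label{ass}
The function $V$ is measurable. There are $\delta\in(0,1\wedge\alpha)$, $K>0$, $\sigma_1<\alpha$ and $\sigma:\bR^d\to[\sigma_*,\sigma_1]$ such that $|\sigma(x)-\sigma(y)|\le K|x-y|^\delta$ and
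$$
|V-\kappa(\sigma)\rho^{-\alpha}|\le K(1\wedge\rho)^{\delta-\alpha}\quad\text{in }D .
$$
\end{assumption}

\begin{remark}\label{examples}
$(i)$ The assumption holds for $V=q\rho^{-\alpha}$ if $q$ is bounded and H\"older continuous on $\bR^d$ and $q\ge\kappa_*$ on $\partial D$. Indeed, take $\sigma=\kappa^{-1}(q\vee\kappa_*)$, and note that $\kappa^{-1}$ is locally $\frac12$-H\"older on $[\kappa_*,\infty)$.

$(ii)$ The operator $L_\lambda$ is \eqref{op} with $V=(\lambda+\kappa(0))(x^1)^{-\alpha}$. Hence $\lambda_*=\kappa_*-\kappa(0)$, and $\sigma(\lambda)\in[\sigma_*,\alpha)$ is the solution of $\kappa(\sigma)=\lambda+\kappa(0)$. In particular $\sigma(0)=(\alpha-1)\vee0$.

$(iii)$ The analogue of \eqref{model} on a bounded $D$ is also covered, because
$$
c_{d,\alpha}\int_{D^c}|x-y|^{-d-\alpha}dy=-\kappa(0)\rho(x)^{-\alpha}+O(\rho(x)^{\delta-\alpha}).
$$
\end{remark}

Let $X$ be the L\'evy process generated by $\Delta^{\alpha/2}$, and let $\tau_n$ be its exit time from $D_n:=\{x\in D:\rho(x)>1/n\}$. Put
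$$
e_V(t):=\exp\Big(-\int_0^tV(X_r)dr\Big),\qquad T^n_tf(x):=\bE_x[e_V(t)f(X_t);\,t<\tau_n].
$$
Since $V$ is bounded on $D_n$, the semigroup $T^n_t$ has a symmetric kernel $k^n_t(x,y)\le e^{C_nt}p_t(x-y)$, which is continuous on $D_n\times D_n$. These kernels increase with $n$. We denote their limit by $k_t$ and its integral operator by $T_t$. We also set
$$
H_t(x):=\Big(1\wedge\frac{\rho(x)}{t^{1/\alpha}}\Big)^{\sigma(x)}.
$$

\begin{theorem}[Heat kernel]\label{thmheat}
Suppose that Assumption \ref{ass} holds.
\begin{enumerate}[(i)]
\item The operator \eqref{op} on $C_c^\infty(D)\subset L_2(D)$ is bounded below, and $T_t$ is the semigroup of its Friedrichs extension.
\item For $0<t\le1$ and $x,y\in D$,
\begin{equation}\label{hk}
k_t(x,y)\approx H_t(x)H_t(y)\,p_t(x-y).
\end{equation}
The constants depend only on $d,\alpha,\delta,K,\sigma_1$ and $r_0$.
\item For $L=L_\lambda$ with $\lambda\ge\lambda_*$, estimate \eqref{hk} holds for all $t>0$. That is, \eqref{conj} is true.
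\end{enumerate}
\end{theorem}

\subsection{Sobolev spaces}

Here we work in one of two settings:
\begin{enumerate}[(a)]
\item $D=\bR^d_+$, $L=L_\lambda$ with $\lambda\ge\lambda_*$, and $\mu=1$;
\item $D$ is bounded, Assumption \ref{ass} holds, and $\mu$ is a sufficiently large constant, depending on $D$ and $V$.
\end{enumerate}
Let $\sigma_0:=\min_{\partial D}\sigma$, and let $p\in(1,\infty)$ satisfy
\begin{equation}\label{prange}
-\sigma_0<1/p<1+\sigma_0 .
\end{equation}
This is no restriction if $\sigma_0\ge0$, and it always allows $p=2$. Let $H^s_p=(1-\Delta)^{-s/2}L_p(\bR^d)$ and
$$
\tH^s_p(D):=\{u\in H^s_p:\operatorname{supp}u\subset\overline D\}.
$$
Whenever $s>\alpha$, we assume in addition that $V$ is locally Lipschitz and
\begin{equation}\label{gradV}
|DV|\le K\rho^{-\alpha-1}.
\end{equation}
This holds in Remark \ref{examples}$(ii)$ and $(iii)$.

\begin{theorem}[Sobolev spaces]\label{thmsob}
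In either setting, $e^{-\mu t}T_t$ is an exponentially stable $C_0$-semigroup on $L_p(D)$. Let $-A$ be its generator.
\begin{enumerate}[(i)]
\item If $0<s<\alpha+1/p$, then $\tH^s_p(D)\subset\Dom(A^{s/\alpha})$ and $\|A^{s/\alpha}u\|_p\le C\|u\|_{H^s_p}$ for $u\in\tH^s_p(D)$.
\item If $0<s<\sigma_0+1/p$, then
\begin{equation}\label{dom}
\Dom(A^{s/\alpha})=\tH^s_p(D),\qquad \|A^{s/\alpha}u\|_p\approx\|u\|_{H^s_p}.
\end{equation}
In particular, $C^\infty_c(D)$ is a core for $A^{s/\alpha}$.
\item The two spaces in \eqref{dom} differ if $s>\sigma_0+1/p$. If $\sigma$ is constant on $\partial D$, they also differ for $s=\sigma_0+1/p$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Half space]\label{cor}
Let $\lambda\ge\lambda_*$, let $p$ satisfy \eqref{prange} with $\sigma_0=\sigma(\lambda)$, and let $0<s<\sigma(\lambda)+1/p$. Then the $L_p$-domain of $L_\lambda^{s/\alpha}$ is $\tH^s_p(\bR^d_+)$, and \eqref{equiv} holds on it. If $\lambda'\ge\lambda_*$ and $p$ also satisfies \eqref{prange} with $\sigma_0=\sigma(\lambda')$, then on this space
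$$
\|L_{\lambda'}^{s/\alpha}u\|_p\le C\|L_\lambda^{s/\alpha}u\|_p .
$$
\end{corollary}

\begin{remark}
$(i)$ Take $p=2$ and one of $\lambda,\lambda'$ equal to zero. Corollary \ref{cor} then gives the two norm inequalities of \cite{FM}, without the restrictions $\lambda\ge0$ and $s\le\alpha$.

$(ii)$ If $\sigma$ is constant, \eqref{prange} is necessary for $T_t$ to be bounded on $L_p(D)$. Indeed, for $0\le f\in C_c^\infty(D)$, $f\ne0$, \eqref{hk} gives $T_1f\approx\rho^\sigma$ near each boundary point, and $T_1$ is symmetric.

$(iii)$ For variable $\sigma$ we do not decide the endpoint $s=\sigma_0+1/p$.
\end{remark}

\section{The zero-th order estimates}\label{zero}

We begin with two normalizations. First, mollify $\sigma$ at each $x\in D$ on a scale comparable to $\rho(x)$, using a regularized distance. This changes $\sigma$ by $O(1\wedge\rho^\delta)$. It therefore preserves Assumption \ref{ass} in $D$, with a larger $K$, and changes $H_t$ by a bounded factor for $t\le1$. So we may assume
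\begin{equation}\label{smooth}
|D^j\sigma|\le K\rho^{\delta-j},\qquad j=1,2 .
\end{equation}
Second, for $t\le1$ consider the dilation
\begin{equation}\label{dil}
(D,V,\sigma)\mapsto\big(t^{-1/\alpha}D,\ tV(t^{1/\alpha}\cdot),\ \sigma(t^{1/\alpha}\cdot)\big).
\end{equation}
It preserves Assumption \ref{ass}, \eqref{smooth} and the ball condition, with the same constants. It transforms \eqref{hk} at time $t$ into \eqref{hk} at time $1$. In Subsections \ref{sub1} and \ref{sub2} all constants depend on $D$ only through $r_0$, so they are uniform under \eqref{dil}.

Let $r_1:=(1\wedge r_0)/8$. Fix a smooth nondecreasing $f:[0,\infty)\to[0,1]$ such that $f(r)=r$ for $r\le r_1$ and $f$ is constant for $r\ge2r_1$. Put $\psi:=f(\rho)$ in $D$. Then $\psi\approx1\wedge\rho$, $\psi$ has a Lipschitz gradient in $D$, and $H:=H_1\approx\psi^\sigma$. Fix $\eta$ with
$$
0<4\eta<\min\{\delta,\ 1+\sigma_*,\ \alpha-\sigma_1\}.
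$$

\subsection{Weighted $L_1$ estimates}\label{sub1}

For $z\in\bR^d$ and $\varepsilon\in[0,\eta]$, define
$$
W_+:=(1-\tfrac12\psi^\eta)\psi^\sigma w_z,\qquad W_-^\varepsilon:=(1+\tfrac12\psi^\eta)\psi^{\sigma+\varepsilon}w_z .
$$

\begin{lemma}\label{barrier}
There are $c,C_0>0$, independent of $z$ and $\varepsilon$, such that in $D$
$$
(L+C_0)W_+\ge c\,\psi^{\sigma+\eta-\alpha}w_z,\qquad (L-C_0)W^\varepsilon_-\le0 .
$$
\end{lemma}

\begin{proof}
Let $\beta=\sigma+a$ with $a\in[0,2\eta]$. By Assumption \ref{ass} and Lemma \ref{A1}, applied with $2\eta$ in place of $\eta$,
$$
L(\psi^\beta w_z)=\big(\kappa(\sigma)-\kappa(\beta)\big)\psi^{\beta-\alpha}w_z+O(\psi^{\beta-\alpha+2\eta})w_z ,
$$
uniformly in $a$ and $z$. By convexity, $\kappa(\sigma+\eta)-\kappa(\sigma)\ge b:=\kappa(\sigma_*+\eta)-\kappa(\sigma_*)>0$. Since $\kappa$ increases on $[\sigma_*,\alpha)$, we get
$$
LW_+\ge\big(\tfrac b2-C\psi^\eta\big)\psi^{\sigma+\eta-\alpha}w_z,\qquad
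LW^\varepsilon_-\le-\big(\tfrac b2-C\psi^\eta\big)\psi^{\sigma+\varepsilon+\eta-\alpha}w_z .
$$
This proves the claim where $C\psi^\eta\le b/4$. Elsewhere $\psi\approx1$ and $W_+\approx W_-^\varepsilon\approx w_z$, so it suffices to take $C_0$ large.
\end{proof}

\begin{lemma}\label{L1}
For $x\in D$, $z\in\bR^d$ and $t\le1$,
\begin{equation}\label{L1up}
T_t(Hw_z)(x)+\int_0^1T_r(\psi^{\sigma+\eta-\alpha}w_z)(x)\,dr\le CH(x)w_z(x),
\end{equation}
and
\begin{equation}\label{L1low}
T_1(Hw_z)(x)\ge cH(x)w_z(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $W$ be $W_+$ or $W_-^\varepsilon$. For $m\in\bR$, $x\in D_n$ and $\zeta:=t\wedge\tau_n$, Dynkin's formula reads
\begin{equation}\label{dynkin}
W(x)=\bE_x\big[e^{-m\zeta}e_V(\zeta)W(X_\zeta)\big]+\int_0^te^{-mr}T^n_r\big((L+m)W\big)(x)\,dr .
\end{equation}
To justify it, multiply $W$ by cutoffs that vanish near $\partial D$ and increase to $1$ in $D$. The products are bounded and have bounded Lipschitz gradients, so the formula holds for them. Since $W\in L_1(\bR^d)$, their fractional Laplacians converge uniformly on $D_n$ to $\Delta^{\alpha/2}W$. The terminal term converges monotonically.

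Take $W=W_+$ and $m=C_0$. Both terms in \eqref{dynkin} are nonnegative. Letting $n\to\infty$ gives \eqref{L1up}. We also obtain
\begin{equation}\label{exit}
\bE_x[e_V(\tau_n)W_+(X_{\tau_n});\,\tau_n\le1]\le CW_+(x).
\end{equation}

Next take $W=W_-^\varepsilon$ with $\varepsilon>0$, $m=-C_0$ and $t=1$. Outside $D_n$ we have $W^\varepsilon_-\le Cn^{-\varepsilon}W_+$. Hence \eqref{dynkin} and \eqref{exit} give
$$
W^\varepsilon_-(x)\le e^{C_0}T_1W^\varepsilon_-(x)+Cn^{-\varepsilon}W_+(x).
$$
Let $n\to\infty$ and use $W_-^\varepsilon\le CHw_z$. Since the constants do not depend on $\varepsilon$, we can then let $\varepsilon\downarrow0$. This gives \eqref{L1low}.
\end{proof}

\subsection{Pointwise estimates}\label{sub2}

Fix a smooth $\chi_0$ with $0\le\chi_0\le1$, equal to $1$ on $B_{1/2}(0)$ and supported in $B_{3/4}(0)$. For $y\in D$ and $0<\ell\le\rho(y)$, put
$$
\chi:=\chi_0((\cdot-y)/\ell),\qquad \phi_r:=\chi\,p_r(\cdot-y),\qquad Q_r:=(\partial_r-\Delta^{\alpha/2})\phi_r .
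$$
The commutator term $Q_r$ is estimated in Lemma \ref{A2}.

\begin{lemma}\label{local}
Let $m\in\bR$, and let $n$ be so large that $\operatorname{supp}\chi\subset D_n$. Then for $x\in D_n$ and $t>0$,
\begin{equation}\label{duh}
k^n_t(x,y)=e^{mt}\phi_t(x)-\int_0^te^{mr}\,T^n_{t-r}\big(Q_r+(V+m)\phi_r\big)(x)\,dr .
\end{equation}
\end{lemma}

\begin{proof}
For $h>0$, the function $e^{mr}\phi_{r+h}$ is smooth and has compact support in $D_n$. Dynkin's formula gives
$$
e^{mt}\phi_{t+h}-T_t^n\phi_h=\int_0^te^{mr}\,T^n_{t-r}\big(Q_{r+h}+(V+m)\phi_{r+h}\big)\,dr .
$$
As $h\downarrow0$, $T^n_t\phi_h(x)\to k^n_t(x,y)$ by the continuity of $k_t^n$. The integrand is bounded by Lemma \ref{A2} and the inequality $T^n_{t-r}\phi_{r+h}(x)\le e^{C_nt}p_{t+h}(x-y)$. So dominated convergence applies.
\end{proof}

\begin{lemma}\label{upper}
For $t\le1$ and $x,y\in D$, we have $k_t(x,y)\le CH_t(x)H_t(y)p_t(x-y)$.
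\end{lemma}

\begin{proof}
\textbf{1}. We first treat a point $y$ away from the boundary. Let $\varepsilon\in(0,1)$, $\rho(y)\ge\varepsilon$ and $t\in[1/3,2/3]$. Apply \eqref{duh} with $\ell=\varepsilon$ and $m=\sup_{\rho\ge\varepsilon/4}|V|\le C_\varepsilon$. Then $(V+m)\phi_r\ge0$. Also $\phi_t\le C_\varepsilon Hw_y$, and $|Q_r|\le C_\varepsilon w_y$ by Lemma \ref{A2}. Since $\sigma+\eta-\alpha<0$, \eqref{L1up} gives
\begin{equation}\label{tail}
\int_0^1T_rw_y(x)\,dr\le CH(x)w_y(x).
\end{equation}
Letting $n\to\infty$ in \eqref{duh}, we obtain
\begin{equation}\label{half}
k_t(x,y)\le C_\varepsilon H(x)w_y(x),\qquad x\in D,\quad\rho(y)\ge\varepsilon,\quad t\in[1/3,2/3].
\end{equation}

\textbf{2}. Set
$$
M_n:=\sup_{0<t\le1}\ \sup_{x,y\in D_n}\frac{k^n_t(x,y)}{H_t(x)H_t(y)p_t(x-y)} .
$$
This is finite, because $k^n_t\le e^{C_n}p_t$ and $H_t\ge c_n>0$ on $D_n$. To estimate the quotient at a given time, we apply \eqref{dil} and assume that this time is $1$. We keep the notation $k^n$ for the dilated kernel. It is dominated by the dilated $k$, and its quotient is at most $M_n$ at all times up to $1$. Write
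$$
k^n_1(x,y)=3\int_{1/3}^{2/3}\int_Dk^n_r(x,\xi)\,k^n_{1-r}(\xi,y)\,d\xi\,dr .
$$
If $\rho(\xi)\ge\varepsilon$, then $k^n_{1-r}(\xi,y)\le C_\varepsilon H(y)w_y(\xi)$ by \eqref{half} and symmetry. If $\rho(\xi)<\varepsilon$, then
$$
k^n_{1-r}(\xi,y)\le CM_nH(\xi)H(y)w_y(\xi)\le CM_n\varepsilon^{\alpha-\eta}H(y)\,\big(\psi^{\sigma+\eta-\alpha}w_y\big)(\xi).
$$
Therefore \eqref{tail} and \eqref{L1up} yield
$$
k^n_1(x,y)\le\big(C_\varepsilon+C\varepsilon^{\alpha-\eta}M_n\big)H(x)H(y)w_y(x),
$$
where $C$ does not depend on $\varepsilon$. Hence $M_n\le C_\varepsilon+C\varepsilon^{\alpha-\eta}M_n$. Choosing $\varepsilon$ small, we bound $M_n$ independently of $n$.
\end{proof}

\begin{lemma}\label{lower}
For $t\le1$ and $x,y\in D$, we have $k_t(x,y)\ge cH_t(x)H_t(y)p_t(x-y)$.
\end{lemma}

\begin{proof}
By \eqref{dil} with $t/3$ in place of $t$, it is enough to show that $k_3(x,y)\ge cH(x)H(y)w_y(x)$. Put
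$$
U_x:=\{\xi\in D:\rho(\xi)\ge\varepsilon,\ |\xi-x|\le1/\varepsilon\}.
$$
Note that $1+2\sigma_*=\alpha$. By Lemma \ref{upper} and \eqref{vol2},
$$
\int_{D\setminus U_x}k_1(x,\xi)H(\xi)w_x(\xi)\,d\xi\le CH(x)\int_{D\setminus U_x}\psi^{2\sigma_*}w_x^2\,d\xi\le C\varepsilon^\alpha H(x).
$$
Compare this with \eqref{L1low} for $z=x$, and fix $\varepsilon$ small. Since $Hw_x$ is bounded on $U_x$, we get
\begin{equation}\label{mass}
\int_{U_x}k_1(x,\xi)\,d\xi\ge cH(x).
\end{equation}

Now let $\xi\in U_x$, $\xi'\in U_y$ and $B:=B_{\varepsilon/2}(\xi)\cup B_{\varepsilon/2}(\xi')$. By \cite[Lemma 4]{BGR}, the transition density of $X$ killed outside $B$ satisfies $p^B_1(\xi,\xi')\ge c(d,\alpha,\varepsilon)p_1(\xi-\xi')$. Since $|V|\le C_\varepsilon$ on $B$, it follows that $k_1(\xi,\xi')\ge c\,w_y(x)$. By the semigroup property and \eqref{mass},
$$
k_3(x,y)\ge\int_{U_x}\int_{U_y}k_1(x,\xi)k_1(\xi,\xi')k_1(\xi',y)\,d\xi'd\xi\ge cH(x)H(y)w_y(x).\qedhere
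$$
\end{proof}

\subsection{Weighted $L_p$ estimates}

From here through Section \ref{higher} we are in setting (a) or (b), \eqref{prange} holds, and constants may depend on $D$, $V$, $\mu$, $p$ and $s$. Put
$$
\nu:=\sigma_0\wedge0,\qquad h^a_t:=(1\wedge\rho/t^{1/\alpha})^a,\qquad k^A_t:=e^{-\mu t}k_t .
$$
Condition \eqref{prange} says that $\nu>-1/p$ and $\nu>-1/p'$.

Integrating \eqref{L1up} in $z$ gives $T_tH\le CH$ for $t\le1$. By Schur's test and the semigroup property,
\begin{equation}\label{L2}
\|T^n_t\|_{L_2\to L_2}\le\|T_t\|_{L_2\to L_2}\le Ce^{Ct},\qquad t>0 .
\end{equation}
This uses only Assumption \ref{ass}. We claim that
\begin{equation}\label{global}
k^A_t(x,y)\le Ce^{-t}h_t^{\sigma_0}(x)h_t^{\sigma_0}(y)p_t(x-y),\qquad t>0 .
\end{equation}
In setting (a) this is Lemma \ref{upper} and scaling. In setting (b) it follows for $t\le1$ from $\sigma\ge\sigma_0-K\rho^\delta$. For $t\ge1$, \eqref{L2} gives
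$$
k_t(x,y)\le Ce^{Ct}\|k_{1/2}(x,\cdot)\|_2\|k_{1/2}(y,\cdot)\|_2\le Ce^{Ct}H(x)H(y).
$$
Since $D$ is bounded, \eqref{global} follows for all large $\mu$.

\begin{lemma}\label{semigroup}
The operators $e^{-\mu t}T_t$ form a $C_0$-semigroup on $L_p(D)$ with norm at most $Ce^{-t}$. Moreover, $C_c^\infty(D)\subset\Dom(A)$, and $A=L+\mu$ on $C_c^\infty(D)$.
\end{lemma}

\begin{proof}
We have $h_t^{\sigma_0}\le h^\nu_t$. Tile $\bR^d$ by cubes of side $t^{1/\alpha}$. By \eqref{vol1}, the averages of $(h^\nu_t)^p$ and $(h_t^\nu)^{p'}$ over these cubes are bounded. Now \eqref{global}, H\"older's inequality on each cube and Young's inequality on $\mathbb Z^d$ give the norm bound.

For $u\in C_c^\infty(D)$, we have $|Lu|\le Cw_0$ in $D$. Dynkin's formula for $T^n$ and dominated convergence give $T_tu-u=-\int_0^tT_rLu\,dr$. This implies the remaining claims.
\end{proof}

The next estimates use the kernels
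$$
N_{a,b}(x,y):=\frac{\rho(x)^a\rho(y)^b}{R^{d+a+b}},\qquad J_\varepsilon(x,y):=\frac{1_{|x-y|<\rho(y)/2}}{\rho(y)^{\varepsilon}|x-y|^{d-\varepsilon}},
$$
where $R:=|x-y|+\rho(x)+\rho(y)$. We call a pair $(x,y)$ \emph{near} if $|x-y|<\rho(y)/2$, and \emph{far} otherwise. For near pairs $R\approx\rho(x)\approx\rho(y)$, and for far pairs $R\approx|x-y|$. By \eqref{free}, if $0<\varepsilon<a\wedge d$, then
\begin{equation}\label{near}
\int_0^{R^\alpha}t^{a/\alpha-1}p_t(x-y)\,dt\le CR^aJ_\varepsilon(x,y)\quad\text{for near pairs}.
\end{equation}

\begin{lemma}[Hardy inequality]\label{hardy}
If $0<s<\sigma_0+1/p$, then
$$
\|\rho^{-s}A^{-s/\alpha}f\|_p\le C\|f\|_p,\qquad f\in L_p(D).
$$
\end{lemma}

\begin{proof}
The kernel of $A^{-s/\alpha}$ is a multiple of $G:=\int_0^\infty t^{s/\alpha-1}k^A_t\,dt$. We use \eqref{global}, with $h^{\sigma_0}_t(y)$ replaced by $h^\nu_t(y)$.

Since $s<\sigma_0+1/p<d+\sigma_0+\nu$, the integral over $t\ge R^\alpha$ is at most $CR^sN_{\sigma_0,\nu}$. For $t\le R^\alpha$,
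$$
h^{\sigma_0}_t(x)h^\nu_t(y)\le\Big(\frac{\rho(x)}R\Big)^{\sigma_0}\Big(\frac{\rho(y)}R\Big)^{\nu}\Big(\frac R{t^{1/\alpha}}\Big)^{\sigma_0\vee0}.
$$
For far pairs $p_t(x-y)\le CtR^{-d-\alpha}$. As $\sigma_0<\alpha$, the integral over $t\le R^\alpha$ is again at most $CR^sN_{\sigma_0,\nu}$. For near pairs and $t\le R^\alpha$ the factors $h_t$ are bounded, and \eqref{near} applies with $a=s$. Altogether,
$$
\rho(x)^{-s}G(x,y)\le C\big(N_{\sigma_0-s,\nu}+J_\varepsilon\big)(x,y).
$$
Since $\sigma_0-s>-1/p$ and $\nu>-1/p'$, Lemma \ref{A3} completes the proof.
\end{proof}

\section{Higher order estimates}\label{higher}

In this section we show that the weighted norm $\|\rho^{-s}u\|_p$ is all that is needed to compare $A^{s/\alpha}u$ with $s$ derivatives of $u$.

We first treat $s<\alpha$. Let $A_0:=1-\Delta^{\alpha/2}$ on $L_p(\bR^d)$. By Mikhlin's theorem, $\Dom(A_0^{s/\alpha})=H^s_p$ and $\|A_0^{s/\alpha}u\|_p\approx\|u\|_{H^s_p}$. We set $k^A_t(x,y):=0$ for $x\notin D$.

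\begin{lemma}\label{diff}
Let $0<s<\alpha$ and $0<\varepsilon<(\alpha-s)\wedge d$. For $x\in\bR^d\setminus\partial D$ and $y\in D$,
$$
E(x,y):=\int_0^\infty\frac{|k^A_t(x,y)-e^{-t}p_t(x-y)|}{t^{1+s/\alpha}}\,dt\le C\rho(y)^{-s}\big(N_{\nu,\nu+s}+J_\varepsilon\big)(x,y).
$$
\end{lemma}

\begin{proof}
Each of the two kernels is at most $Ch^\nu_t(x)h^\nu_t(y)p_t(x-y)$. Since $d+2\nu>0$, the integral over $t\ge R^\alpha$ is at most
$$
CR^{-s}N_{\nu,\nu}=C\rho(y)^{-s}N_{\nu,\nu+s}.
$$
For far pairs the same bound holds for the integral over $t\le R^\alpha$. Indeed, $h^\nu_t$ increases with $t$, $p_t(x-y)\le CtR^{-d-\alpha}$, and $s<\alpha$.

Now let $(x,y)$ be near and $t\le R^\alpha$. Use \eqref{duh} with $\ell=\rho(y)$ and $m=\mu-1$, multiply by $e^{-\mu t}$, and let $n\to\infty$. Since $\chi(x)=1$, we get
$$
|k^A_t(x,y)-e^{-t}p_t(x-y)|\le\int_0^t\int_Dk^A_{t-r}(x,\xi)\big(|Q_r|+|V+\mu-1|\phi_r\big)(\xi)\,d\xi\,dr .
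$$
In both settings $|V+\mu-1|\le C\rho^{-\alpha}$. On the support of $\chi$ we have $\rho\approx R$ and $k^A_{t-r}(x,\xi)\le Cp_{t-r}(x-\xi)$. By Lemma \ref{A2}, $|Q_r|\le CR^{-d-\alpha}$. Finally, $\int k^A_{t-r}(x,\xi)d\xi\le C$, because $h^\nu_{t-r}$ has bounded averages on cubes of side $(t-r)^{1/\alpha}$. Thus
$$
|k^A_t(x,y)-e^{-t}p_t(x-y)|\le CtR^{-\alpha}\big(p_t(x-y)+R^{-d}\big).
$$
Integrate this against $t^{-1-s/\alpha}$ and use \eqref{near} with $a=\alpha-s$.
\end{proof}

\begin{theorem}[Orders below $\alpha$]\label{below}
Let $0<s<\alpha$, $u\in L_p(D)$ and $\rho^{-s}u\in L_p(D)$. Then $u\in\Dom(A^{s/\alpha})$ if and only if $u\in H^s_p$. In this case,
$$
\|A^{s/\alpha}u-A_0^{s/\alpha}u\|_{L_p(\bR^d)}\le C\|\rho^{-s}u\|_p .
$$
\end{theorem}

\begin{proof}
We use the following result of \cite{BBW}. Let $-B$ generate a bounded $C_0$-semigroup, and let $0<a<1$. Then $u\in\Dom(B^a)$ if and only if
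$$
\int_\varepsilon^\infty t^{-1-a}(u-e^{-tB}u)\,dt
$$
converges in norm as $\varepsilon\downarrow0$, and the limit is $|\Gamma(-a)|B^au$.

Apply this with $a=s/\alpha$ to $B=A$ and $B=A_0$. The difference of the two truncated integrals is dominated by $\int_DE(\cdot,y)|u(y)|dy$. By Lemmas \ref{diff} and \ref{A3}, this function has $L_p(\bR^d)$ norm at most $C\|\rho^{-s}u\|_p$. Hence the difference converges in $L_p(\bR^d)$ by dominated convergence, and both claims follow.
\end{proof}

For $s\ge\alpha$ we use the weighted spaces of \cite{Lo,CKR}. Choose nonnegative $\zeta_n\in C^\infty(D)$, $n\in\mathbb Z$, supported where $\rho\approx e^n$, with $|D^j\zeta_n|\le C_je^{-jn}$ and $\sum_n\zeta_n\ge c>0$ in $D$. Define
$$
\|u\|^p_{H^\gamma_{p,\theta}}:=\sum_{n\in\mathbb Z}e^{n\theta}\|(\zeta_nu)(e^n\cdot)\|^p_{H^\gamma_p}.
$$
In particular $H^0_{p,\theta}=L_p(D,\rho^{\theta-d}dx)$. We need the following known facts.

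\begin{lemma}\label{known}
\begin{enumerate}[(i)]
\item For $s\ge0$, we have $\tH^s_p(D)=L_p(D)\cap H^s_{p,d-sp}$ with equivalent norms, and $C_c^\infty(D)$ is dense in this space. In particular,
\begin{equation}\label{classical}
\|\rho^{-s}u\|_p\le C\|u\|_{H^s_p},\qquad u\in\tH^s_p(D).
\end{equation}
\item Let $\gamma\ge0$ and $d-1-\alpha p<\theta<d-1+p$. Then $\Delta^{\alpha/2}$ is bounded from $H^{\gamma+\alpha}_{p,\theta}$ to $H^\gamma_{p,\theta+\alpha p}$. If $u\in H^0_{p,\theta}$ and $\Delta^{\alpha/2}u-\mu u=g\in H^\gamma_{p,\theta+\alpha p}$ in the sense of distributions in $D$, then
$$
\|u\|_{H^{\gamma+\alpha}_{p,\theta}}\le C\big(\|g\|_{H^\gamma_{p,\theta+\alpha p}}+\|u\|_{H^0_{p,\theta}}\big).
$$
\item Multiplication by $V$ is bounded from $H^\gamma_{p,\theta}$ to $H^\gamma_{p,\theta+\alpha p}$ for $\gamma=0$. Under \eqref{gradV}, this holds for all $\gamma\in[0,1]$.
\end{enumerate}
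\end{lemma}

\begin{proof}
For integer $s$, $(i)$ follows from the classical Hardy inequality. Both $\tH^s_p(D)$ and $H^s_{p,d-sp}$ are complex interpolation scales \cite{Tr,Lo}. This gives $\tH^s_p(D)\subset H^s_{p,d-sp}$ for all $s\geq 0$. Interpolating the analytic family $(-\Delta)^{z/2}$ between integer values of $\operatorname{Re}z$ gives $\|(-\Delta)^{s/2}u\|_{L_p(\bR^d)}\le C\|u\|_{H^s_{p,d-sp}}$, and hence the reverse inclusion. Density follows by local translations and mollification.

Part $(ii)$ is \cite[Corollary 4.5$(i)$ and Theorem 4.7]{CKR}, with $\theta$ shifted by $\alpha p/2$. Part $(iii)$ holds because bounded Lipschitz functions are multipliers in $H^\gamma_p$ for $\gamma\in[0,1]$.
\end{proof}

\begin{theorem}[Raising the order]\label{raise}
Let $s=\alpha+s'$, where $0\le s'<1/p$.
\begin{enumerate}[(i)]
\item We have $\tH^s_p(D)\subset\Dom(A)$, and $A$ is bounded from $\tH^s_p(D)$ to $\tH^{s'}_p(D)$.
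\item Let $u\in\Dom(A)$, $Au\in\tH^{s'}_p(D)$ and $\rho^{-s}u\in L_p(D)$. Then $u\in\tH^s_p(D)$ and
$$
\|u\|_{H^s_p}\le C\big(\|Au\|_{H^{s'}_p}+\|\rho^{-s}u\|_p\big).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\alpha\le s<\alpha+1/p$, both $\theta:=d-sp$ and $d-\alpha p$ lie in the range of Lemma \ref{known}$(ii)$. Also $\theta+\alpha p=d-s'p$.

$(i)$ For $u\in C_c^\infty(D)$, Lemma \ref{known} gives
$$
\|Lu\|_{L_p(D)}+\|Lu\|_{H^{s'}_{p,d-s'p}}\le C\|u\|_{H^s_p}.
$$
The claim follows from Lemmas \ref{semigroup} and \ref{known}$(i)$, since $A$ is closed.

$(ii)$ The exponent $p'$ also satisfies \eqref{prange}, and $k_t$ is symmetric. So the adjoint of $A$ equals $L+\mu$ on $C_c^\infty(D)$. Hence, in the sense of distributions in $D$,
$$
\Delta^{\alpha/2}u-\mu u=Vu-Au,\qquad Au\in H^{s'}_{p,\theta+\alpha p}.
$$
By hypothesis $u\in H^0_{p,\theta}$. If $u\in H^\gamma_{p,\theta}$ for some $\gamma\in[0,s']$, then Lemma \ref{known}$(ii)$ and $(iii)$ give $u\in H^{\gamma+\alpha}_{p,\theta}$, with the corresponding estimate. After finitely many steps we reach $u\in H^s_{p,\theta}$. We conclude by Lemma \ref{known}$(i)$ and $\|u\|_p\le C\|Au\|_p$.
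\end{proof}

\section{Proof of Theorems \ref{thmheat} and \ref{thmsob} and Corollary \ref{cor}}\label{proofs}

\textbf{Proof of Theorem \ref{thmheat}.}
The semigroup $T^n_t$ corresponds to the closure of the form $\int uLu\,dx$ on $C_c^\infty(D_n)$. By \eqref{L2}, these forms are bounded below uniformly in $n$. So the form on $C_c^\infty(D)$ is bounded below, and it is closable because it comes from a symmetric operator. The forms on $D_n$ decrease as $n$ grows. By the monotone convergence theorem for forms \cite{Si}, $T^n_t$ converges strongly to the semigroup of the Friedrichs extension. Since $k_t^n\uparrow k_t$, this proves $(i)$.

Part $(ii)$ consists of Lemmas \ref{upper} and \ref{lower}. Part $(iii)$ follows from $(ii)$, because $L_\lambda$ is invariant under \eqref{dil} for every $t>0$. \qed

\medskip

\textbf{Proof of Theorem \ref{thmsob}.}
The first assertion is Lemma \ref{semigroup}.

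\textbf{1}. Let $0<s<\alpha$. If $u\in\tH^s_p(D)$, then \eqref{classical} and Theorem \ref{below} give $(i)$. Suppose also that $s<\sigma_0+1/p$, and let $u\in\Dom(A^{s/\alpha})$. Lemma \ref{hardy} gives $\|\rho^{-s}u\|_p\le C\|A^{s/\alpha}u\|_p$. Then Theorem \ref{below} gives $u\in\tH^s_p(D)$ and $\|u\|_{H^s_p}\le C\|A^{s/\alpha}u\|_p$. This is $(ii)$. Both statements are trivial for $s=0$.

\textbf{2}. Let $s=\alpha+s'<\alpha+1/p$ with $s'\ge0$. We argue by induction on the integer part of $s/\alpha$, using
$$
\Dom(A^{s/\alpha})=\{u\in\Dom(A):Au\in\Dom(A^{s'/\alpha})\}.
$$
Part $(i)$ for $s$ follows from $(i)$ for $s'$ and Theorem \ref{raise}$(i)$. Now let $s<\sigma_0+1/p$ and $u\in\Dom(A^{s/\alpha})$. By $(ii)$ for $s'$ and Lemma \ref{hardy},
$$
\|Au\|_{H^{s'}_p}+\|\rho^{-s}u\|_p\le C\|A^{s/\alpha}u\|_p .
$$
Theorem \ref{raise}$(ii)$ gives $(ii)$ for $s$. The statement on the core follows from Lemma \ref{known}$(i)$.

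\textbf{3}. For $(iii)$, take $0\le f\in C_c^\infty(D)$, $f\ne0$, and put $u:=A^{-s/\alpha}f$. By Lemma \ref{lower},
$$
u\ge c\int_{1/2}^1T_tf\,dt\ge c\,\rho^{\sigma}
$$
on each bounded subset of $D$. Under either hypothesis of $(iii)$, the function $\rho^{(\sigma-s)p}$ is not integrable near a boundary point where $\sigma=\sigma_0$. By \eqref{classical}, $u\notin\tH^s_p(D)$. \qed

\medskip

\textbf{Proof of Corollary \ref{cor}.}
By \eqref{global} with $\mu=1$ and the proof of Lemma \ref{semigroup}, $T_t$ is bounded on $L_p$ uniformly in $t$. Hence $(\varepsilon+L_\lambda)^{s/\alpha}$ and $L_\lambda^{s/\alpha}$ have the same domain, and on it the former converges strongly to the latter as $\varepsilon\downarrow0$ (see \cite[Section 3.1]{Ha}). By \eqref{dom} and scaling,
$$
\|(\varepsilon+L_\lambda)^{s/\alpha}u\|_p\approx\|(\varepsilon-\Delta^{\alpha/2})^{s/\alpha}u\|_{L_p(\bR^d)},
$$
with constants independent of $\varepsilon>0$. Letting $\varepsilon\downarrow0$ gives \eqref{equiv}. Since $s<\alpha+1/p$, the same argument applied to Theorem \ref{thmsob}$(i)$ gives $\|L_{\lambda'}^{s/\alpha}u\|_p\le C\|(-\Delta)^{s/2}u\|_{L_p(\bR^d)}$. This proves the last claim. \qed

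\appendix
\section{Auxiliary results}

Let $\gamma>-1$. Since $\partial D$ is locally a Lipschitz graph,
\begin{equation}\label{vol1}
\int_{B_r(x)}\rho^\gamma\,dy\le Cr^{d+\gamma},\qquad r\ge\rho(x)/2,
\end{equation}
and
\begin{equation}\label{vol2}
\int_{B_1(x)\cap\{\rho<\varepsilon\}}\rho^\gamma\,dy\le C\varepsilon^{1+\gamma},\qquad 0<\varepsilon\le1 .
\end{equation}
In \eqref{vol2}, and in \eqref{vol1} for $r\le1$, the constants depend only on $d$, $\gamma$ and $r_0$. Summing over unit cubes, we also get
\begin{equation}\label{conv}
\int_D\psi^\gamma w_xw_z\,dy\le Cw_z(x).
\end{equation}

\begin{lemma}\label{A1}
Let $\beta:D\to[\beta_0,\beta_1]\subset(-1,\alpha)$ satisfy $|\beta(x)-\beta(y)|\le K|x-y|^\delta$ and $|D^j\beta|\le K\rho^{\delta-j}$ for $j=1,2$. Let $0<\eta<\min\{\delta,1+\beta_0,\alpha-\beta_1\}$. Then in $D$
$$
\big|\Delta^{\alpha/2}(\psi^\beta w_z)-\kappa(\beta)\psi^{\beta-\alpha}w_z\big|\le C\psi^{\beta-\alpha+\eta}w_z ,
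$$
where $C=C(d,\alpha,\beta_0,\beta_1,\delta,\eta,K,r_0)$.
\end{lemma}

\begin{proof}
Let $r_2\le r_1/3$ be a small constant, depending on the same parameters. We use that $|D^jw_z|\le Cw_z$, and that $w_z(y)\approx w_z(x)$ for $|x-y|\le1$. If $\rho(x)\ge r_2$, both terms on the left are $O(w_z(x))$ by \eqref{conv}. So assume $\rho(x)<r_2$. Put
$$
b:=\beta(x),\qquad l(y):=\rho(x)+D\rho(x)\cdot(y-x),\qquad F:=\psi^\beta w_z-l_+^b\,w_z(x).
$$
Then $F(x)=0$. Since $|D\rho(x)|=1$, \eqref{power} reduces the claim to
\begin{equation}\label{goal}
|\Delta^{\alpha/2}F(x)|\le C\rho(x)^{b-\alpha+\eta}w_z(x).
\end{equation}
Near $x$ we have $\psi=\rho$, and we split
$$
F=(\rho^\beta-\rho^b)w_z+\rho^b\,(w_z-w_z(x))+(\rho^b-l_+^b)\,w_z(x),
$$
where the powers of $\rho$ are taken to be zero outside $D$.

\textbf{1}. Let $|y-x|<\rho(x)/2$. The derivatives of $(\beta-b)\log\rho$ of order $j\le2$ are $O(\rho(x)^{\eta-j})$. Also,
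$$
\rho-l=O(\rho(x)^2),\qquad D\rho-Dl=O(\rho(x)),\qquad D^2\rho=O(1).
$$
Hence $|D^2F|\le C\rho(x)^{b-2+\eta}w_z(x)$ almost everywhere in this ball. Its contribution to the principal value integral satisfies \eqref{goal}.

\textbf{2}. We claim that, for $\rho(x)/2\le r\le r_2$,
\begin{equation}\label{annulus}
\int_{B_r(x)}|F|\,dy\le Cr^{d+b+\eta}w_z(x).
\end{equation}
On $B_r(x)\cap D$ we have $|\rho^\beta-\rho^b|\le Cr^\delta|\log\rho|\,\rho^{b-Kr^\delta}$. For small $r_2$, the exponent $b-Kr^\delta$ stays away from $-1$, and $r^{-Kr^\delta}$ is bounded. Summing \eqref{vol1}-type bounds over the dyadic layers $\{\rho\approx2^{-j}r\}$, we find that the first term of $F$ contributes at most $Cr^{d+b+\delta}|\log r|\,w_z(x)$. The second term contributes at most $Cr^{d+b+1}w_z(x)$.

For the third term, let $\tilde\rho$ be the signed distance to $\partial D$, positive in $D$. On $B_r(x)$,
$$
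|\tilde\rho-l|\le C_1r^2,\qquad D\tilde\rho\cdot D\rho(x)\ge1/2,\qquad |l|\le3r .
$$
We integrate along lines parallel to $D\rho(x)$. Where $l\le2C_1r^2$, the integrals of $\tilde\rho_+^b$ and $l_+^b$ over each line are at most $Cr^{2(1+b)}$. Where $l>2C_1r^2$,
$$
|\tilde\rho^{\,b}-l^b|\le Cr^2l^{b-1}\le Cr^{2\eta}l^{b-\eta}.
$$
Since $\eta<1+b$, each line contributes at most $Cr^{1+b+\eta}$ in total. This proves \eqref{annulus}.

Now sum \eqref{annulus} over dyadic annuli. As $b+\eta<\alpha$, the region $\rho(x)/2\le|y-x|\le r_2$ contributes at most the right side of \eqref{goal}.

\textbf{3}. The region $|y-x|>r_2$ contributes at most $Cw_z(x)$. This follows from \eqref{conv} for $\psi^\beta w_z$, and from $-1<b<\alpha$ for $l_+^b$. Since $b-\alpha+\eta<0$, \eqref{goal} is proved.
\end{proof}

\begin{lemma}\label{A2}
Let $Q_r$ be as in Subsection \ref{sub2}. For $r>0$ and $\xi\in\bR^d$,
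$$
|Q_r(\xi)|\le C(d,\alpha)\,(1+r\ell^{-\alpha})\,(\ell+|\xi-y|)^{-d-\alpha}.
$$
\end{lemma}

\begin{proof}
By scaling we may take $\ell=1$. Put $g_r:=(1-\chi)p_r(\cdot-y)$. Since $p_r$ solves the free equation, $Q_r=-(\partial_r-\Delta^{\alpha/2})g_r$. The function $g_r$ vanishes on $B_{1/2}(y)$. Hence \eqref{free} and the identity $\alpha r\,\partial_rp_r=-d\,p_r-\xi\cdot Dp_r$ give
$$
|\partial_rg_r|\le Cw_y,\qquad |D^jg_r|\le Crw_y\quad(j\le2).
$$
The second bound and $\int w_\xi w_y\,dx\le Cw_y(\xi)$ imply $|\Delta^{\alpha/2}g_r|\le Crw_y$.
\end{proof}

\begin{lemma}\label{A3}
Let $1<p<\infty$. The kernel $J_\varepsilon$ defines a bounded operator on $L_p(\bR^d)$ for every $\varepsilon>0$. So does $N_{a,b}$, provided that $a>-1/p$ and $b>-1/p'$.
\end{lemma}

\begin{proof}
The integrals of $J_\varepsilon$ in each variable are bounded, which gives the first claim. For the second, split the integral into the regions $R\approx2^j\rho(x)$, $j\ge0$. Since $b-1/p>-1$, \eqref{vol1} gives
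$$
\int_{\bR^d}N_{a,b}(x,y)\rho(y)^{-1/p}dy\le C\rho(x)^{-1/p}\sum_{j\ge0}2^{-j(a+1/p)}\le C\rho(x)^{-1/p}.
$$
In the same way, $\int N_{a,b}(x,y)\rho(x)^{-1/p'}dx\le C\rho(y)^{-1/p'}$. Schur's test with the function $\rho^{-1/(pp')}$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBW} H. Berens, P.L. Butzer, U. Westphal, Representations of fractional powers of infinitesimal generators of semigroups, \textit{Bull. Amer. Math. Soc.} \textbf{74} (1968), 191--196.

\bibitem{BBC} K. Bogdan, K. Burdzy, Z.-Q. Chen, Censored stable processes, \textit{Probab. Theory Related Fields} \textbf{127} (2003), 89--152.

\bibitem{BD} K. Bogdan, B. Dyda, The best constant in a fractional Hardy inequality, \textit{Math. Nachr.} \textbf{284} (2011), 629--638.

\bibitem{BGJP} K. Bogdan, T. Grzywny, T. Jakubowski, D. Pilarczyk, Fractional Laplacian with Hardy potential, \textit{Comm. Partial Differential Equations} \textbf{44} (2019), 20--50.

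\bibitem{BGR} K. Bogdan, T. Grzywny, M. Ryznar, Heat kernel estimates for the fractional Laplacian with Dirichlet conditions, \textit{Ann. Probab.} \textbf{38} (2010), 1901--1923.

\bibitem{BJ} K. Bogdan, T. Jakubowski, Estimates of heat kernel of fractional Laplacian perturbed by gradient operators, \textit{Comm. Math. Phys.} \textbf{271} (2007), 179--198.

\bibitem{BDA} T.A. Bui, P. D'Ancona, Generalized Hardy operators, \textit{Nonlinearity} \textbf{36} (2023), 171--198.

\bibitem{BM} T.A. Bui, K. Merz, Equivalence of Sobolev norms in Lebesgue spaces for Hardy operators in a half-space, preprint, 2023.

\bibitem{CKS} Z.-Q. Chen, P. Kim, R. Song, Heat kernel estimates for the Dirichlet fractional Laplacian, \textit{J. Eur. Math. Soc.} \textbf{12} (2010), 1307--1329.

\bibitem{CKSV} S. Cho, P. Kim, R. Song, Z. Vondra\v{c}ek, Factorization and estimates of Dirichlet heat kernels for non-local operators with critical killings, \textit{J. Math. Pures Appl.} \textbf{143} (2020), 208--256.

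\bibitem{CKR} J.-H. Choi, K.-H. Kim, J. Ryu, Sobolev regularity theory for the non-local elliptic and parabolic equations on $C^{1,1}$ open sets, \textit{Discrete Contin. Dyn. Syst.} \textbf{43} (2023); arXiv:2205.11035.

\bibitem{CFR} R. Colombo, X. Fern\'andez-Real, X. Ros-Oton, The fractional Laplacian in Lipschitz domains: Dahlberg's theorem and $L^2$-solvability, preprint, 2026, arXiv:2607.14909.

\bibitem{DRSV} S. Dipierro, X. Ros-Oton, J. Serra, E. Valdinoci, Non-symmetric stable operators: regularity theory and integration by parts, \textit{Adv. Math.} \textbf{401} (2022), 108321.

\bibitem{DR} H. Dong, J. Ryu, Nonlocal elliptic and parabolic equations with general stable operators in weighted Sobolev spaces, \textit{SIAM J. Math. Anal.} \textbf{56} (2024); arXiv:2309.05193.

\bibitem{FMT} S. Filippas, L. Moschini, A. Tertikas, Sharp two-sided heat kernel estimates for critical Schr\"odinger operators on bounded domains, \textit{Comm. Math. Phys.} \textbf{273} (2007), 237--281.

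\bibitem{FM} R.L. Frank, K. Merz, On Sobolev norms involving Hardy operators in a half-space, \textit{J. Funct. Anal.} \textbf{285} (2023), 110104.

\bibitem{FMS} R.L. Frank, K. Merz, H. Siedentop, Equivalence of Sobolev norms involving generalized Hardy operators, \textit{Int. Math. Res. Not.} (2021), 2284--2303.

\bibitem{Ha} M. Haase, \textit{The Functional Calculus for Sectorial Operators}, Birkh\"auser, Basel, 2006.

\bibitem{JM} T. Jakubowski, P. Maciocha, Ground-state representation for the fractional Laplacian on the half-line, \textit{Probab. Math. Statist.} \textbf{43} (2023).

\bibitem{KMVZZ} R. Killip, C. Miao, M. Visan, J. Zhang, J. Zheng, Sobolev spaces adapted to the Schr\"odinger operator with inverse-square potential, \textit{Math. Z.} \textbf{288} (2018), 1273--1298.

\bibitem{Lo} S.V. Lototsky, Sobolev spaces with weights in domains and boundary value problems for degenerate elliptic equations, \textit{Methods Appl. Anal.} \textbf{7} (2000), 195--204.

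\bibitem{MY} W. Ma, S. Yang, Optimal global Sobolev estimates for fractional Dirichlet problems in bounded Lipschitz domains, preprint, 2026, arXiv:2610.05753.

\bibitem{MS} P.D. Milman, Yu.A. Semenov, Global heat kernel bounds via desingularizing weights, \textit{J. Funct. Anal.} \textbf{212} (2004), 373--398.

\bibitem{RS} X. Ros-Oton, J. Serra, Boundary regularity estimates for nonlocal elliptic equations in $C^1$ and $C^{1,\alpha}$ domains, \textit{Ann. Mat. Pura Appl.} \textbf{196} (2017), 1637--1668.

\bibitem{Si} B. Simon, A canonical decomposition for quadratic forms with applications to monotone convergence theorems, \textit{J. Funct. Anal.} \textbf{28} (1978), 377--385.

\bibitem{Tr} H. Triebel, Function spaces in Lipschitz domains and on Lipschitz manifolds. Characteristic functions as pointwise multipliers, \textit{Rev. Mat. Complut.} \textbf{15} (2002), 475--524.

\end{thebibliography}
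\end{document}
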